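\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\bf e}}
\newcommand{\A}{{\bf a}}
\newcommand{\St}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Isolated singularities without the finite mass condition]{Isolated singularities for the $n-$Liouville equation without the finite mass condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq2$ we prove a trichotomy for isolated singularities of the $n-$Liouville equation. The mass outside a ball of radius $r\to0$ either stays bounded, or is asymptotic to a multiple of $r^{-\frac{n-1}{n}}$, or exceeds a strictly larger power of $\frac1r$. In the second case the solution has a unique explicit profile, whose mass lies on a ray. The finite mass condition in Esposito's theorem on logarithmic singularities can thus be replaced by a growth condition, which is optimal in our class of weights. We also classify entire solutions up to a growth exponent larger than $\frac{n-1}{n}$.
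\end{abstract}

\maketitle

\section{Introduction}
\noindent Serrin's theory \cite{Ser1,Ser2} of isolated singularities does not cover the equation $-\Delta_n u=f$ in dimension $n\geq2$ when $f$ is only integrable; here $\Delta_n u=\dv(|\nabla u|^{n-2}\nabla u)$. For the nonlinearity $f=|x|^{n\alpha}e^u$ this borderline case was settled by Esposito \cite{Esp2}: if $f$ is integrable near the singular point $0$, then for some $b>-n(\alpha+1)$
\begin{equation}\label{log}
u=b\log|x|+O(1),\qquad |x|\nabla u-b\frac{x}{|x|}\to0\qquad\hbox{as }x\to0 .
\end{equation}
Our purpose is to find out what happens when no integrability is assumed.

\medskip\noindent We consider the equation
\begin{equation}\label{E}
-\Delta_n u=We^u\quad\hbox{in }\Omega\setminus\{0\},\qquad \sup_{\Omega\setminus\{0\}}|x||\nabla\log W|<+\infty,
\end{equation}
where $W$ is positive and locally Lipschitz in $\Omega\setminus\{0\}$. This includes $W=|x|^{n\alpha}$ for all $\alpha\in\R$. Solutions are weak solutions of class $C^1(\Omega\setminus\{0\})$. We write $B_r(x_0)$ and $S_r(x_0)$ for balls and spheres, omitting $x_0=0$. We assume $\overline{B_1}\subset\Omega$ and set
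$$M(r)=\int_{B_1\setminus B_r}We^u .$$

\medskip\noindent A second profile appears besides the logarithm. Given a unit vector $\e$, let $\theta\in[0,\pi]$ be the angle between $x$ and $\e$. Define $\sigma=\sigma(\theta)\in[0,\frac\pi2]$ and $\Phi_\e\geq0$ by
\begin{equation}\label{Phi}
\theta=\arg\Big(\frac{n-2}{n}+e^{2i\sigma}\Big),\qquad \Phi_\e(x)=|x|^{\frac1n}\phi(\theta),\qquad \frac{\phi'}{\phi}=\frac1n\cot\sigma .
\end{equation}
We will check that $\Phi_\e$ vanishes on the ray $\{t\e:t\geq0\}$ and is $n-$harmonic elsewhere. We normalize $\phi$ so that the measure $\Delta_n\Phi_\e$ gives mass $1$ to $B_1$. The degree $\frac1n$ for the complement of a ray is known from the work of Akman, Lewis and Vogel \cite{ALV}. Our main result reads as follows.

\begin{thm}\label{thm1}
There is $d_n\in(\frac{n-1}{n},1)$, depending only on $n$, such that every solution $u$ of \eqref{E} satisfies exactly one of the following alternatives as $r\to0$:
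\begin{itemize}
\item[(i)] $M(r)$ is bounded, and $u(rx)-\min_{S_r}u\to b\log|x|$ for some $b\in\R$;
\item[(ii)] $r^{\frac{n-1}{n}}M(r)\to\Theta\in(0,+\infty)$, and $r^{\frac1n}u(rx)\to-\Theta^{\frac1{n-1}}\Phi_\e(\frac{x}{|x|^2})$ for some unit vector $\e$;
\item[(iii)] $r^{d_n}M(r)\to+\infty$, and $r^{\frac{d_n}{n-1}}\min_{S_r}u\to-\infty$.
\end{itemize}
The rescaled functions converge in $W^{1,q}_{loc}(\R^n\setminus\{0\})$ for all $1\leq q<n$.
\end{thm}

\noindent Together with Theorem 1.1 in \cite{Esp2}, quoted above, this gives at once:

\begin{cor}\label{cor1}
Let $u$ be a solution of \eqref{E} such that
\begin{equation}\label{growth}
\liminf_{r\to0}r^{\frac{n-1}{n}}M(r)=0\qquad\hbox{or}\qquad\liminf_{r\to0}r^{\frac1n}\max_{S_r}u_-=0 .
\end{equation}
Then $We^u\in L^1(B_1)$. If $W=|x|^{n\alpha}$, then \eqref{log} holds.
\end{cor}

\noindent The class of weights in \eqref{E} is preserved by the Kelvin transform, so these results also describe solutions in exterior domains. For entire solutions a Pohozaev identity rules out alternative (ii), and one can go past the exponent $\frac{n-1}{n}$.

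\begin{thm}\label{thm2}
Let $u$ solve $-\Delta_nu=e^u$ in $\R^n$. Assume that
$$\liminf_{R\to+\infty}R^{-d_n}\int_{B_R}e^u<+\infty\qquad\hbox{or}\qquad u\geq-C(1+|x|)^{\frac{d_n}{n-1}} .$$
Then, for some $\lambda>0$ and $p\in\R^n$,
\begin{equation}\label{bubble}
u=\log\frac{c_n\lambda^n}{(1+\lambda^{\frac n{n-1}}|x-p|^{\frac n{n-1}})^n},\qquad c_n=n\Big(\frac{n^2}{n-1}\Big)^{n-1}.
\end{equation}
\end{thm}

\noindent For isolated singularities, on the contrary, neither condition in \eqref{growth} can be weakened, in any dimension.

\begin{thm}\label{thm3}
For every $n\geq2$ there is a smooth positive function $V$ on $S_1$ such that \eqref{E} with $W=|x|^{1-2n}V(\frac x{|x|})$ has a solution of type {\rm (ii)}. When $n=2$, solutions of type {\rm (ii)} exist for $W=|x|^{2\alpha}$ and every $\alpha\in\R$.
\end{thm}

\noindent Two questions are left open. When $n\geq3$ we do not prove that (ii) occurs for an exactly radial weight. Moreover, $d_n$ comes from a compactness argument and is not explicit. We expect linear growth to be the optimal threshold in (iii) and in Theorem \ref{thm2}; it is attained by the cylindrical solution mentioned in Section 5.

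\medskip\noindent Esposito's theorem goes back to Chou and Wan \cite{ChWa} when $n=2$. It has been extended to bounded positive coefficients in \cite{AHWZ} and is used for classification in \cite{CEL}, always with finite mass. The results in \cite{MaQi,MaZa} concern nonnegative solutions. Theorem \ref{thm2} relies on the finite mass classification of \cite{Esp1}. In \cite{CMR} finite mass is replaced by a logarithmic lower bound on $u$, on manifolds with nonnegative Ricci curvature. For $n=2$ and power weights, infinite mass can be studied by classical complex analysis, see \cite{BEL,EGLX} for entire solutions: the exponents $\frac12$ and $1$ correspond to poles of order $3$ and $4$ of a Schwarzian derivative. No such tool is available when $n\geq3$.

\medskip\noindent Here is an outline of the proof. If the mass is infinite, suitable rescalings of $-u$ converge to an $n-$subharmonic function $v$ whose stress tensor is divergence free away from the origin. This is analogous to the limiting vorticities of Sandier and Serfaty \cite{SaSe}. The main task is to classify such $v$ under the growth $|x|^{\frac1n}$. We compare $v$ with its maximum over segments symmetric about a hyperplane, and show that this envelope is $n-$harmonic off the hyperplane. This step was suggested by Brock's local symmetry \cite{Bro} and uses a calibration by translates as in \cite{AAC}. It forces $v$ to be axially symmetric, and a maximum principle for an Airy stress function then identifies $v$. Finally, the Pohozaev vector associated with translations is almost conserved. Used at scales chosen in the manner of P\'olya peaks, it yields both gaps and the uniqueness of the profile.

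\medskip\noindent Sections 2 and 3 contain the compactness and rigidity results. Theorems \ref{thm1} and \ref{thm2} are proved in Section 4, and Theorem \ref{thm3} in Section 5.

\section{Compactness results}
\noindent Set $\A(p)=|p|^{n-2}p$. The stress tensor of $v$ is the symmetric traceless matrix
$$T_v=\A(\nabla v)\otimes\nabla v-\frac1n|\nabla v|^nI .$$
We will use the following standard facts, see \cite{HKM,KiMa,Lin,TrWa}.
\begin{itemize}
\item[(F1)] A continuous $n-$subharmonic function $v$ lies in $W^{1,n}_{loc}$, $\Delta_nv$ is a nonnegative measure, and $\int_{B_r(x_0)}|\nabla v|^n\leq C(\osc_{B_{2r}(x_0)}v)^n$. Locally uniform convergence $v_j\to v$ of such functions implies convergence in $W^{1,n}_{loc}$ (test with $v_j-v$ times a cut-off). A continuous function which is locally touched from below at each point by an $n-$subharmonic function is $n-$subharmonic, by the equivalence with viscosity subsolutions \cite{JLM}.

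\item[(F2)] Let $D$ be a domain and $E\subset D$ be compact. A family of $n-$subharmonic functions in $D$, locally uniformly bounded above and with $\max_Ev\geq0$, is bounded and relatively compact in $W^{1,q}_{loc}(D)$ for $1\leq q<n$. If $v_j\to v$ in this sense, then $v$ is $n-$subharmonic, $\Delta_nv_j\rightharpoonup\Delta_nv$, and $\limsup v_j(x_j)\leq v(x)$ whenever $x_j\to x$.

\item[(F3)] If $v$ is $n-$subharmonic in an annulus centered at $x_0$, then $m_v(x_0,r)=\max_{S_r(x_0)}v$ is convex in $\log r$. We denote by $\beta_v(x_0,r)$ its right derivative in $\log r$, and we omit $x_0=0$. In (F2) one has $m_{v_j}(x_0,r)\to m_v(x_0,r)$.

\item[(F4)] An $n-$harmonic function $h$ is $C^1$, obeys the interior gradient estimate, has $\A(\nabla h)\in W^{1,2}_{loc}$, and is real analytic where $\nabla h\neq0$ \cite{Lew}. If $v\leq h$ is $n-$subharmonic, $v(x)=h(x)$ and $\nabla h(x)\neq0$, then $v=h$ near $x$. (Apply the linear strong maximum principle to the difference between $h$ and the Poisson modification of $v$ in small balls.)
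\end{itemize}

\medskip\noindent Energy may concentrate along the sequences in (F2), but most spheres do not see it.

\begin{pro}\label{slice}
Let $v_j\to v$ as in {\rm (F2)}, with $v_j$ and $v$ continuous, and let $\{r_1\leq|x-x_0|\leq r_2\}\subset D$, $r_1>0$. Then $\int_{S_r(x_0)}|T_{v_j}-T_v|\to0$ in measure with respect to $r\in(r_1,r_2)$.
\end{pro}
\begin{proof}
Fix $q\in(n-1,n)$. By Morrey's embedding on spheres there are $\delta_j\to0$ such that $|v_j-v|<\delta_j$ on $S_r(x_0)$ for all $r$ outside a set of measure $o(1)$. Near these spheres $v_j$ coincides with the $n-$subharmonic function $\max\{v_j,v-\delta_j\}$. The latter tends to $v$ locally uniformly by (F2), hence in $W^{1,n}_{loc}$ by (F1).
\end{proof}

\noindent Let $P_v(x_0,r)=\int_{S_r(x_0)}\langle T_v\nu,x-x_0\rangle$, where $\nu$ is the outer normal. This quantity is invariant under dilations of the variable.

\begin{pro}\label{plateau}
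There is $L=L(n)\geq8$ with the following property. Let $v$ be continuous and $n-$subharmonic near $\{\frac1L\leq|x|\leq L\}$, with $0<\beta_v(L)\leq(1+\frac1L)\beta_v(\frac1L)$. Then $P_v(r)\geq\frac1L\beta_v(L)^n$ for $r$ in a subset of $(1,2)$ of positive measure.
\end{pro}
\begin{proof}
Otherwise take counterexamples $v_j$ with $L=j$, normalized by $m_{v_j}(1)=0$ and $\beta_{v_j}(1)=1$. A subsequence converges in $\R^n\setminus\{0\}$ to some $v$ with $m_v(r)=\log r$. By (F4) we have $v=\log|x|$, so $P_v\equiv(n-1)|B_1|$. This contradicts Proposition \ref{slice}.
\end{proof}

\medskip\noindent Given a solution $u$ of \eqref{E}, we move the singularity to infinity by setting $w(x)=-u(\frac x{|x|^2})$. Then
\begin{equation}\label{w}
\Delta_nw=f:=Ke^{-w}\quad\hbox{near }\R^n\setminus B_1,\qquad|x||\nabla\log K|\leq A,
\end{equation}
where $K=|x|^{-2n}W(\frac x{|x|^2})$. We write $m=m_w$, $\beta=\beta_w$ and $N(R)=\int_{B_R\setminus B_1}f=M(\frac1R)$. The flux of $\A(\nabla w)$ through $S_\rho$ equals $N(\rho)$ plus a constant. Averaging over $\rho\in(r,2r)$ and using (F2) with $q=n-1$, we get
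\begin{equation}\label{mass}
N(r)\leq C+C\Big(\osc_{[\frac r2,4r]}m\Big)^{n-1}\qquad\hbox{for }r\geq2.
\end{equation}
The same bound holds for $\int_{B_r(x_0)}f$ in terms of $m(x_0,\cdot)$, if $B_{4r}(x_0)\cap B_1=\emptyset$. The Pohozaev identity $\dv T_w=f\nabla w$ is valid for $C^1$ solutions \cite{DMS}, and can be written as
\begin{equation}\label{poho}
\dv(T_w+fI)=f\nabla\log K .
\end{equation}
We introduce the vector
$$F(r)=\int_{S_r}(T_w+fI)\nu .$$

\medskip\noindent Let $\St$ be the class of continuous $n-$subharmonic functions $v$ on $\R^n$ such that $v(0)=0$ and $\dv T_v=0$ in $\R^n\setminus\{0\}$. Since $T_v\in L^1_{loc}(\R^n)$, we have $\dv T_v=F_v\delta_0$ for some $F_v\in\R^n$, which we call the force of $v$.

\begin{pro}\label{compact}
{\rm (a)} Each $v\in\St$ satisfies $|v(x)|\leq C(n)\,m_v(4|x|)$. A sequence in $\St$ which is locally uniformly bounded above has a subsequence converging locally uniformly to an element of $\St$, and the forces converge.

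\noindent{\rm (b)} Assume that $\beta(r)\to+\infty$ as $r\to+\infty$. Let $r_j,\lambda_j\to+\infty$ be such that $m(sr_j)/\lambda_j$ is bounded for each $s\geq1$. Then a subsequence of $v_j=w(r_j\cdot)/\lambda_j$ converges in $\R^n\setminus\{0\}$, in the sense of {\rm (F2)}, to some $v\in\St$, and $r_j\lambda_j^{-n}F(r_j)\to F_v$.
\end{pro}
\begin{proof}
We first show that there are $\delta=\delta(n)>0$ and $\beta_0=\beta_0(w)$ such that
\begin{equation}\label{decay}
\beta(x_0,\rho)\leq\max\Big\{\beta_0,\ 2\Big(\frac\rho r\Big)^\delta\beta(x_0,r)\Big\},
\end{equation}
both for $x_0=0$, $1\leq\rho\leq r$, and for $|x_0|\geq2$, $0<\rho\leq r\leq\frac{|x_0|}2$. Suppose that $\rho$ and $L^2\rho$ are in this range and that $0<\beta(x_0,L^2\rho)\leq(1+\frac1L)\beta(x_0,\rho)$. Multiply \eqref{poho} by $x-x_0$ and integrate. The boundary term containing $f$ has a favourable sign, so \eqref{mass} gives
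$$P_w(x_0,s)\leq C+C\beta(x_0,\rho)^{n-1}\qquad\hbox{for }L\rho<s<2L\rho.$$
By Proposition \ref{plateau} this forces $\beta(x_0,\rho)\leq\beta_0$. Iteration yields \eqref{decay}, with $L^{2\delta}=1+\frac1L$.

\medskip\noindent (a) For $v\in\St$ we have $P_v(x_0,s)=0$ for a.e. $s$, provided that $x_0=0$ or $s<|x_0|$. Hence $\beta_v$ satisfies \eqref{decay} with $\beta_0=0$, whenever $x_0=0$ or $r\leq\frac{|x_0|}2$. Taking $x_0=0$ and integrating, we find
\begin{equation}\label{origin}
0\leq m_v(\rho)\leq C\rho^\delta
\end{equation}
on bounded intervals, with $C$ controlled by a local upper bound for $v$. For $x_0\neq0$, (F2) in the annulus $\frac{|x_0|}4<|x|<4|x_0|$ gives $m_v(x_0,\frac{|x_0|}8)\geq-Cm_v(4|x_0|)$. By convexity, $\beta_v(x_0,\frac{|x_0|}8)\leq Cm_v(4|x_0|)$. Since $m_v(x_0,\rho)\to v(x_0)$ as $\rho\to0$, integrating \eqref{decay} we get
\begin{equation}\label{holder}
m_v(x_0,\rho)-v(x_0)\leq C\Big(\frac\rho{|x_0|}\Big)^\delta m_v(4|x_0|)\qquad\hbox{for }\rho\leq\frac{|x_0|}8 .
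\end{equation}
This proves the bound on $|v|$. Together with \eqref{origin} it also gives a bound in $C^\delta_{loc}(\R^n)$, and (a) follows from (F1).

\medskip\noindent (b) For large $r$ we have $\beta(r)>\beta_0$, and $m$ is positive and increasing. So (F2) provides a limit $v$ in $\R^n\setminus\{0\}$. By \eqref{decay}, $0\leq m(\rho)\leq C+C(\frac\rho r)^\delta m(3r)$ for large $\rho\leq r$, and therefore $v$ satisfies \eqref{origin}. By (F3), $\beta_v$ inherits \eqref{decay} with $\beta_0=0$. The proof of \eqref{holder} used only upper semicontinuity, so $v$ is locally H\"older continuous in $\R^n$ once we set $v(0)=0$. It is $n-$subharmonic in $\R^n$, because a point has zero $n-$capacity.

The functions $f_j=\Delta_nv_j$ are bounded in $L^1_{loc}(\R^n\setminus\{0\})$, and by \eqref{poho}
\begin{equation}\label{scaled}
|\dv(T_{v_j}+\lambda_j^{-1}f_jI)|\leq\frac{Af_j}{\lambda_j|x|}.
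\end{equation}
Proposition \ref{slice} then shows that $\int_{S_s(x_0)}T_v\nu=0$ for every $x_0\neq0$ and a.e. $s<|x_0|$. Convolving with radial mollifiers, we conclude that $\dv T_v=0$ in $\R^n\setminus\{0\}$. Finally,
$$r_j\lambda_j^{-n}F(sr_j)=\int_{S_s}(T_{v_j}+\lambda_j^{-1}f_jI)\nu$$
tends to $F_v$ in measure for $s\in[1,2]$, and its oscillation on $[1,2]$ tends to $0$ by \eqref{scaled}.
\end{proof}

\section{Rigidity results}
\noindent We begin with the function $\Phi=\Phi_\e$ in \eqref{Phi}. Write $x=t\e+x'$ with $x'\perp\e$, and set $s=|x'|$ and $k=\frac{n-2}n$. The function $\sigma(\theta)$ extends smoothly, it is odd with $\sigma'(0)=\frac{n-1}n$, and $\sigma-\frac\pi2$ is odd about $\pi$. Hence $\phi$ is smooth and even about $\pi$, while $\phi^{n-1}/\theta$ is smooth, even and positive near $0$. So $\Phi$ is smooth off the ray, and near the open ray it is $s^{\frac1{n-1}}$ times a smooth function. In polar coordinates
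\begin{equation}\label{gradPhi}
\nabla\Phi=\frac{\Phi}{n|x|\sin\sigma}\,(\sin\sigma\,e_r+\cos\sigma\,e_\theta),
\end{equation}
and therefore
$$\frac{|x|\sin\sigma}{|\nabla\Phi|^{n-1}}\,\Delta_n\Phi=\frac{n-1}n-\frac n2(1+k\cos2\sigma)\sigma'+\frac{nk}2\cot\theta\sin2\sigma .$$
The definition of $\sigma$ gives $\cot\theta\sin2\sigma=k+\cos2\sigma$ and $2(1+k\cos2\sigma)\sigma'=1+k^2+2k\cos2\sigma$. So the right hand side equals $\frac{n-1}n-\frac n4(1-k^2)=0$.

Being continuous, nonnegative and $n-$harmonic where positive, $\Phi$ is $n-$subharmonic in $\R^n$. By the minimum principle it is not $n-$harmonic, so our normalization makes sense, and $\Delta_n\Phi(B_r)=r^{\frac{n-1}n}$.

To see that $\Phi\in\St$, let $X$ be a test field vanishing near $0$, and integrate $\langle T_\Phi\frac{x'}s,X\rangle$ over the cylinder $\{s=\epsilon,\,t>0\}$. Since $|T_\Phi|=O(s^{\frac n{n-1}-n})$, replacing $X(x)$ by $X(t\e)$ costs $O(\epsilon^{\frac1{n-1}})$. The component of $T_\Phi\frac{x'}s$ along $x'$ then integrates to zero by symmetry, and the component along $\e$ is $O(s^{2-n+\frac1{n-1}})$. Thus the integral tends to $0$ with $\epsilon$, as required.

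\medskip\noindent The goal of this section is the following converse.

\begin{thm}\label{rigid}
If $v\in\St$ and $v\leq C(1+|x|)^{\frac1n}$, then $v=c\,\Phi_\e$ for some $c\geq0$ and some unit vector $\e$. Its force is $c^n\gamma_n\e$, where $\gamma_n\neq0$ depends only on $n$. In particular $v$ is determined by $F_v$.
\end{thm}

\noindent For a unit vector $\xi$, let $H_\xi=\{\langle x,\xi\rangle>0\}$ and let $x^*$ be the reflection of $x$ across $\partial H_\xi$. We set
$$v^*(x)=v(x^*),\qquad v^\xi(x)=\max_{[x,x^*]}v .$$
The envelope $v^\xi=v^{-\xi}$ is invariant under the reflection, and it is nondecreasing along $\xi$ in $H_\xi$. At each point it is locally touched from below by $v$, by $v^*$ or by a translate of $v$. By (F1), it is continuous and $n-$subharmonic if $v$ is.

\begin{pro}\label{calib}
Let $G$ be continuous, $n-$subharmonic and nondecreasing along $\xi$ in $H_\xi$. Then $\Lambda_G:=\dv(T_G\xi)$ is a nonnegative measure in $H_\xi$. If $\Lambda_G=0$ and $G(x+\tau\xi)\to+\infty$ as $\tau\to+\infty$ for every $x$, then $G$ is $n-$harmonic in $H_\xi$.
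\end{pro}
\begin{proof}
Let $\mu=\Delta_nG$, $G_\tau=G(\cdot+\tau\xi)$ and
$$D_\tau=\frac1n|\nabla G_\tau|^n-\frac1n|\nabla G|^n-\langle\A(\nabla G),\nabla G_\tau-\nabla G\rangle\geq0 .$$
For $0\leq\eta\in C^\infty_0(H_\xi)$, testing with $\eta(G_\tau-G)$ gives
\begin{equation}\label{test}
\int\eta(G_\tau-G)\,d\mu=\int\eta D_\tau+\tau\Lambda_G(\eta)+o(\tau)\qquad\hbox{as }\tau\to0 .
\end{equation}
For $\tau<0$ the left hand side is nonpositive, and so $\Lambda_G(\eta)\geq0$.

If $\Lambda_G=0$, the same observation gives $\int\eta D_{-\tau}=o(\tau)$ as $\tau\downarrow0$. Both $D_\tau$ and $D_{-\tau}(\cdot+\tau\xi)$ are comparable with $(|\nabla G|+|\nabla G_\tau|)^{n-2}|\nabla G_\tau-\nabla G|^2$. So \eqref{test} yields $\int_E(G_\tau-G)\,d\mu=o(\tau)$ as $\tau\downarrow0$, for each compact $E\subset H_\xi$.

Let $h\geq G$ be the $n-$harmonic replacement of $G$ in a ball $B\subset\subset H_\xi$. By monotonicity and compactness, $G_{\tau_0}\geq h$ in $\overline B$ for some $\tau_0>0$. For an integer $l$, set $\tau=\frac{\tau_0}l$ and $h_i=\min\{h,G_{i\tau}\}$, so that $h_0=G$ and $h_l=h$. The function $h_{i+1}-h_i\in W^{1,n}_0(B)$ lies between $0$ and $G_{(i+1)\tau}-G_{i\tau}$, and it vanishes where $h_i\neq G_{i\tau}$. By convexity,
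$$\frac1n\int_B(|\nabla h_{i+1}|^n-|\nabla h_i|^n)\geq\int_B\langle\A(\nabla G_{i\tau}),\nabla(h_{i+1}-h_i)\rangle\geq-\int_E(G_\tau-G)\,d\mu,$$
where $E=\overline B+[0,\tau_0]\xi$. Summing over $i$ and letting $l\to+\infty$, we obtain $\int_B|\nabla h|^n\geq\int_B|\nabla G|^n$. Hence $G=h$ in $B$.
\end{proof}

\begin{pro}\label{envelope}
For $v\in\St$ and $0\leq\eta\in C_0^\infty(\R^n)$ we have
\begin{equation}\label{env}
\int_{H_\xi}\eta\,d\Lambda_{v^\xi}\leq\int_{H_\xi}\langle(T_v-T_{v^\xi})\xi,\nabla\eta\rangle .
\end{equation}
\end{pro}
\begin{proof}
Write $y=\langle x,\xi\rangle$. Let first $g$ be $n-$subharmonic and semiconvex in a large ball, and let $G$ be its envelope with respect to the hyperplane $\{y=a\}$, $0<a<1$. Where $G$ is differentiable, $\nabla G$ equals the gradient of $g$ at a maximum point on the corresponding segment, up to the sign of the $\xi-$component. That sign does not affect $\langle T_G\xi,\xi\rangle$. Moreover, $\nabla g$ is locally bounded and is continuous on the set where it exists. For a.e. $a$ this set contains almost all of $\{y=a\}$. We test $\Lambda_G\geq0$ with $\eta\min\{1,(\frac{y-a}\epsilon-1)_+\}$ and let $\epsilon\to0$. For such $a$ we find
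$$\int_{\{y>a\}}\eta\,d\Lambda_G=-\int_{\{y>a\}}\langle T_G\xi,\nabla\eta\rangle-\int_{\{y=a\}}\eta\langle T_g\xi,\xi\rangle .$$

Apply this to the sup-convolutions $g_j(x)=\max_{|h|\leq1}(v(x+h)-j|h|^2)$. They converge to $v$, and their envelopes to that of $v$, locally uniformly and hence in $W^{1,n}_{loc}(\R^n)$. Along a subsequence and for a.e. $a$, the last term tends to
$$-\int_{\{y=a\}}\eta\langle T_v\xi,\xi\rangle=\int_{\{y>a\}}\langle T_v\xi,\nabla\eta\rangle,$$
where we used $\dv T_v=0$ in $H_\xi$. The left hand side is lower semicontinuous. So \eqref{env} holds for the half-space $\{y>a\}$. Letting $a\downarrow0$, again by (F1) and lower semicontinuity, we get \eqref{env}.
\end{proof}

\begin{pro}\label{symmetry}
Let $v$ be continuous and $n-$subharmonic in $\R^n$, and unbounded above on every line. Assume that $v^\xi$ is $n-$harmonic in $H_\xi$ for all $\xi$. Then there is a unit vector $\e$ such that $v$ depends only on $|x|$ and $\theta$, and $v=v^\xi$ in $H_\xi$ whenever $\langle\xi,\e\rangle\leq0$.
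\end{pro}
\begin{proof}
\emph{Step 1: $v^\xi=\max\{v,v^*\}$.} Suppose that this fails at $x\in H_\xi$. Then $\partial_\xi v^\xi=0$ near $x$. If $\nabla v^\xi(x)\neq0$, this identity propagates by analyticity along the half-line $x+\R_+\xi$, since the gradient stays constant and nonzero along it. Then $v$ is bounded above on a line, which is excluded. The same applies to nearby points, so $v^\xi$ equals a constant $c$ near $x$. Thus $v\leq c$ near $[x,x^*]$, with equality somewhere on the segment. The strong maximum principle gives $v(x)=c$, a contradiction.

\medskip\noindent\emph{Step 2: $v$ is analytic and $\nabla v\neq0$ in the open set $\mathcal O=\{x\neq0:v(x)>\min_{S_{|x|}}v\}$.} Given $x\in\mathcal O$, there are a ball $B\ni x$ and an open set of directions $\xi$ such that $B\subset H_\xi$ and $v>v^*$ in $B$. By Step 1, $v=v^\xi$ in $B$. So $v$ is $n-$harmonic and $\partial_\xi v\geq0$ in $B$ for all these $\xi$. For a fixed one of them it follows that $\partial_\xi v\geq c|\nabla v|$ in $B$, with $c>0$.

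The function $\zeta=(\partial_\xi v)^{n-1}$ is a Lipschitz function of $\A(\nabla v)$, so it lies in $W^{1,2}_{loc}(B)$. Where $\nabla v\neq0$ we have
$$\partial_\xi\A(\nabla v)=\frac{D\A(\nabla v)}{(n-1)(\partial_\xi v)^{n-2}}\nabla\zeta,$$
and on $\{\nabla v=0\}$ both $\partial_\xi\A(\nabla v)$ and $\nabla\zeta$ vanish a.e. Since $\dv\partial_\xi\A(\nabla v)=0$, the function $\zeta\geq0$ solves a uniformly elliptic equation in divergence form. By Harnack's inequality, $\{\nabla v=0\}$ is open and closed in $\mathcal O$. But $v$ is not constant on any component of $\mathcal O$, as one sees by moving on $S_{|x|}$ from $x$ to a nearest minimum point. The claim follows.

\medskip\noindent\emph{Step 3: symmetry on annuli.} Let $x\in H_\xi$ satisfy $v(x)=v(x^*)$ and $\nabla v^\xi(x)\neq0$. By Step 1 and (F4),
\begin{equation}\label{locsym}
v=v^\xi=v^*\quad\hbox{near }x .
\end{equation}
The condition on the gradient is automatic if $x\in\mathcal O$, because then $\nabla v^\xi(x)=\nabla v(x)$.

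Let $J$ be a component of the open set of radii $r$ for which $v$ is not constant on $S_r$. For $r\in J$, take a regular value $c\in(\min_{S_r}v,\max_{S_r}v)$ of $v$ on $S_r\cap\mathcal O$, and let $\Sigma=S_r\cap\{v=c\}$. By \eqref{locsym}, for distinct $x,y\in\Sigma$ the vector $\nabla v(x)-\nabla v(y)$ is a multiple of $x-y$, and $\langle\nabla v(x),x\rangle=\langle\nabla v(y),y\rangle$. No three points of $\Sigma$ are collinear, so the multiple does not depend on the pair. Hence $\nabla v(x)=ax+p$ on $\Sigma$, with $a\in\R$ and $p\neq0$, and $\langle p,x\rangle$ is constant on $\Sigma$. Since $\Sigma$ separates $S_r$, it is a whole hyperplane section, and $S_r\cap\{v>c\}$ is a spherical cap. Letting $c$ decrease to the minimum, we see that $\mathcal O\cap S_r$ is connected. So $\mathcal O_J=\mathcal O\cap\{|x|\in J\}$ is connected too.

Fix one such $\Sigma$, and let $\mathcal R$ be a reflection fixing $p$. The set of points of $\mathcal O_J$ near which $v=v\circ\mathcal R$ is open, and it is nonempty by \eqref{locsym}. It is also closed in $\mathcal O_J$: at a limit point $x$ we have $v(\mathcal Rx)=v(x)$, so $\mathcal Rx\in\mathcal O$ and both functions are analytic near $x$. Thus $v=v\circ\mathcal R$ in $\mathcal O_J$, and therefore in $\{|x|\in J\}$. All the above caps are then centered on the line $\R p$. The side is given by the sign of $v(r\frac p{|p|})-v(-r\frac p{|p|})$, which does not vanish for $r\in J$. With $\e=\pm\frac p{|p|}$, we conclude that in $\{|x|\in J\}$ the function $v$ depends only on $|x|$ and $\theta$, and is nondecreasing in $\theta$.

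\medskip\noindent\emph{Step 4: conclusion.} Suppose that $v$ is constant on $S_\rho$ but not in $B_\rho$. Then the left derivative of $m_v$ at $\rho$ is positive, so $\nabla v^\xi\neq0$ on $S_\rho\cap H_\xi$ for all $\xi$. By \eqref{locsym}, $v$ is analytic in an annulus around $S_\rho$ and is invariant there under all reflections. So $\rho$ is not an endpoint of any $J$. It follows that either $v$ is radial, or $J=(\rho,+\infty)$ for some $\rho\geq0$ and $v$ is constant in $B_\rho$. In both cases the conclusion of Step 3 holds in $\R^n$. If $\langle\xi,\e\rangle\leq0$, then $v\geq v^*$ in $H_\xi$, and Step 1 completes the proof.
\end{proof}

\begin{pro}\label{airy}
Let $v_1,v_2\in\St$ be symmetric about the axis $\R\e$ and $n-$harmonic off it. Assume that $|v_1|,|v_2|\leq C(1+|x|)^{\frac1n}$ and $F_{v_1}=F_{v_2}$. Then $\nabla v_1=\pm\nabla v_2$ at each point off the axis.
\end{pro}
\begin{proof}
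The tensor $Z=T_{v_1}-T_{v_2}$ is symmetric, traceless and divergence free in all of $\R^n$. Hence $\dv(ZX_j)=0$ in $\R^n$ for the conformal Killing fields
$$X_0=\e,\qquad X_1=x,\qquad X_2=2tx-|x|^2\e .$$
In the meridian half-plane $\{s>0\}$ these fields read $X_j=(t+is)^j$, and there are $C^1$ functions $\Gamma_j$ with
$$d\Gamma_j(h)=s^{n-2}\langle ZX_j,h^\perp\rangle,\qquad h=(h_t,h_s),\quad h^\perp=(h_s,-h_t).$$
They are locally $W^{1,1}$ up to $\{s=0\}$. Their traces are constant, because $ZX_j$ is divergence free across the axis, and we take these traces to be zero. Define the Airy function
$$\Psi=\Gamma_2-2t\Gamma_1+\varrho\Gamma_0,\qquad\varrho=t^2+s^2 .$$

Given $(t_0,s_0)$, let $\Gamma=\Gamma_2-2t_0\Gamma_1+(t_0^2+s_0^2)\Gamma_0$. It corresponds to the field $(t+is-t_0)^2+s_0^2$, which vanishes at $(t_0,s_0)$ and is $O(s_0^2)$ in $Q=(t_0-s_0,t_0+s_0)\times(0,2s_0)$. Set $\ell=1+|t_0|+s_0$. By (F1), $\int_Q|\nabla\Gamma|\leq Cs_0^2\ell$, so the mean of $|\Gamma|$ over $Q$ is at most $Cs_0\ell$. By the interior gradient estimate for $v_1$ and $v_2$, we have $|\nabla\Gamma|\leq C\ell$ within distance $\frac{s_0}2$ of $(t_0,s_0)$. Therefore
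\begin{equation}\label{Psi}
|\Psi(t,s)|\leq Cs(1+|t|+s).
\end{equation}
The vanishing of this field at $(t_0,s_0)$ also gives $d\Psi=-2\Gamma_1\,dt+\Gamma_0\,d\varrho$. So $\Psi$ is $C^2$. Let $\mathcal H$ denote the Hessian in the coordinates $(t,\varrho)$, evaluated on tangent vectors $h=(h_t,h_s)$. Then
$$\mathcal H\Psi(h,h)=-2h_t\,d\Gamma_1(h)+2(th_t+sh_s)\,d\Gamma_0(h)=2s^{n-1}\langle Zh^\perp,h^\perp\rangle .$$

In the meridian plane, $\A(\nabla v_1)\otimes\nabla v_1-\A(\nabla v_2)\otimes\nabla v_2$ is a difference of nonnegative matrices of rank at most one. So it has eigenvalues $a_1\geq0\geq-a_2$, and the eigenvalues of $Z$ in this plane are
$$\lambda_+=\frac{(n-1)a_1+a_2}n,\qquad\lambda_-=-\frac{a_1+(n-1)a_2}n .$$
In particular $(n-1)\lambda_++\lambda_-\geq0$. Now let $\psi=1+2\varrho-t^2=1+t^2+2s^2$ and $0<\epsilon<\frac1{4n}$. We have
$$\mathcal H(\psi^{1+\epsilon})(h,h)\leq(1+\epsilon)\psi^\epsilon(-2h_t^2+8\epsilon|h|^2).$$
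If $\Psi>0$ somewhere, then by \eqref{Psi} the function $\Psi-\tau\psi^{1+\epsilon}$ has an interior maximum for small $\tau>0$. At that point $\lambda_+\leq8\epsilon c$ and $\lambda_-\leq(8\epsilon-2)c$ for some $c>0$. Thus $(n-1)\lambda_++\lambda_-<0$, a contradiction. Exchanging $v_1$ and $v_2$ we get $\Psi\equiv0$. So $a_1=a_2=0$, which is the assertion.
\end{proof}

\medskip\noindent\emph{Proof (of Theorem \ref{rigid}).} By symmetry $F_{\Phi_\e}=\gamma_n\e$. Proposition \ref{airy}, applied to $\Phi_\e$ and $0$, shows that $\gamma_n\neq0$. Let $v\not\equiv0$ be as in the statement. By Proposition \ref{compact}, $|v|\leq C(1+|x|)^{\frac1n}$.

We claim that $v$ is unbounded above on every line. Suppose that $v\leq c$ on a line, let $d$ be the distance from it, and fix $\lambda\in(\frac1n,\frac1{n-1})$. Off the line, $\Delta_nd^\lambda$ is a negative multiple of $d^{(\lambda-1)(n-1)-1}$. If $x_0$ is on the line, the first and second derivatives of $|x-x_0|^\lambda$ are $O(d^{\lambda-1})$ and $O(d^{\lambda-2})$. So $d^\lambda+\epsilon|x-x_0|^\lambda$ is $n-$superharmonic off the line for small $\epsilon>0$. By comparison, every positive multiple of it lies above $v-c$. Then $v\leq c$ in $\R^n$, so $v$ is constant by (F3) and the strong maximum principle. This proves the claim.

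Fix a cut-off $0\leq\eta\in C_0^\infty(B_2)$ with $\eta=1$ in $B_1$. By (F1), the right hand side of \eqref{env} for the test function $\eta(\frac\cdot R)$ stays bounded as $R\to+\infty$. So $\Lambda_{v^\xi}(H_\xi)<+\infty$ for all $\xi$. By Proposition \ref{compact} there are $R_j\to+\infty$ such that $v_j=R_j^{-\frac1n}v(R_j\cdot)$ converges locally uniformly to some $\bar v\in\St$, with $|\bar v|\leq C|x|^{\frac1n}$. For compact $E\subset H_\xi$,
$$\Lambda_{v_j^\xi}(E)=\Lambda_{v^\xi}(R_jE)\to0,$$
and hence $\Lambda_{\bar v^\xi}=0$ for all $\xi$. Either $\bar v\equiv0$, or the claim and Propositions \ref{calib} and \ref{symmetry} apply to $\bar v$. In both cases, given $\xi$, we have $\bar v=\bar v^\xi$ in $H_\xi$ after possibly replacing $\xi$ by $-\xi$. Using \eqref{env} once more,
$$\Lambda_{v^\xi}(H_\xi\cap B_{R_j})\leq\int_{H_\xi}\langle(T_{v_j}-T_{v_j^\xi})\xi,\nabla\eta\rangle\to0 .$$
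By Proposition \ref{calib}, $v^\xi$ is $n-$harmonic in $H_\xi$, and by reflection also in $H_{-\xi}$.

Proposition \ref{symmetry} now shows that $v$ is symmetric about an axis $\R\e$ and $n-$harmonic off it. Its force is parallel to $\e$, so after possibly reversing $\e$ we have $F_v=c^n\gamma_n\e$ with $c\geq0$. Proposition \ref{airy} gives $\nabla v=\pm c\nabla\Phi_\e$. The sign is constant because $\nabla\Phi_\e\neq0$, and it is positive because $v$ is unbounded above. \hfill$\Box$

\section{Proof of Theorem \ref{thm1}}
\noindent We return to the solution $w$ of \eqref{w}. We need a converse of \eqref{mass}, in which a logarithmic loss is harmless.

\begin{pro}\label{converse}
For large $R$ we have $m(\frac R4)\leq C\big(\log R+N(R)^{\frac1{n-1}}\big)\log R$.
\end{pro}
\begin{proof}
Set $\lambda=\log R+N(R)^{\frac1{n-1}}$, and let $h\geq w$ be the $n-$harmonic replacement of $w$ in $B_R\setminus\overline{B_1}$. Since $K\geq c|x|^{-A}$, the mean of $e^{-w}$ over $B_R\setminus B_{R/4}$ is at most $CR^AN(R)$. So the mean of $h_-^n\leq w_-^n$ there is at most $C\lambda^n$. The local bound for subsolutions gives $h\geq-C\lambda$ on $S_{R/2}$. Thus $\tilde h=h+C\lambda$ is positive in $B_{R/2}\setminus B_1$, for a suitable $C$.

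Testing $\Delta_nw-\Delta_nh=f$ with $\min\{h-w,l\}$, $l>0$, we get $\int|\nabla\min\{h-w,l\}|^n\leq ClN(R)$. If $h-w\geq l$ throughout $B_3\setminus B_2$, the left hand side is at least $cl^n$, because $h=w$ on $S_1$. Hence $\tilde h\leq C\lambda$ at some point of $B_3\setminus B_2$. The function $\min_{S_r}\tilde h$ is positive and concave in $\log r$ for $1\leq r<\frac R2$. So it is at most $C\lambda\log R$ at $r=\frac R4$. Harnack's inequality and $w\leq\tilde h$ conclude the proof.
\end{proof}

\medskip\noindent\emph{Proof (of Theorem \ref{thm1}).} There are $\kappa\in(\frac1n,\frac1{n-1})$ and $c_0>0$, depending only on $n$, such that
\begin{equation}\label{gap}
v\in\St,\quad m_v(1)=1,\quad m_v(s)\leq s^\kappa\hbox{ for }s\geq1\qquad\Longrightarrow\qquad|F_v|\geq2c_0 .
\end{equation}
Indeed, otherwise Proposition \ref{compact}(a) would give $v\in\St$ with $m_v(1)=1$, $m_v(s)\leq s^{\frac1n}$ for $s\geq1$ and $F_v=0$, against Theorem \ref{rigid}. We fix any $d_n\in(\frac{n-1}n,(n-1)\kappa)$. The three alternatives exclude each other, and we show that one of them holds.

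\medskip\noindent Suppose first that the nondecreasing function $\beta$ has a finite limit $b$. Then $N$ is bounded by \eqref{mass}. Every limit $v$ of $w(R\cdot)-m(R)$ as $R\to+\infty$ satisfies $m_v(s)=b\log s$. So $v=b\log|x|$, by (F4) if $b\neq0$ and by the strong maximum principle if $b=0$. This is alternative (i).

\medskip\noindent From now on $\beta\to+\infty$, so $m$ is eventually increasing and tends to $+\infty$. Set $g(r)=r^{-\kappa}m(r)$. If $\liminf_{r\to+\infty}g(r)>0$, then Proposition \ref{converse} gives $N(R)\geq c(R^\kappa/\log R)^{n-1}$ for large $R$, and (iii) holds.

\medskip\noindent It remains to consider the case $\liminf_{r\to+\infty}g(r)=0$. By \eqref{gap} and Proposition \ref{compact}(b) with $\lambda_j=m(r_j)$, an argument by contradiction provides $L_0\geq8$ such that
\begin{equation}\label{peak}
r\geq L_0,\quad g\leq g(r)\hbox{ on }[r,L_0r]\qquad\Longrightarrow\qquad|F(r)|\geq c_0\frac{m(r)^n}r=c_0\,g(r)^nr^{n\kappa-1}.
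\end{equation}
We may assume that $m$ is increasing and $m\geq1$ on $[\frac{L_0}2,+\infty)$. By \eqref{poho} and \eqref{mass},
\begin{equation}\label{drift}
|F(R)-F(r)|\leq A\int_{B_R\setminus B_r}\frac f{|x|}\leq C\int_r^{8R}\frac{m(s)^{n-1}}{s^2}\,ds\qquad\hbox{for }L_0\leq r\leq R .
\end{equation}

Given $\rho\geq L_0$, there are arbitrarily large $R>\rho$ with $g(R)\leq L_0^{-\kappa}g(\rho)$. Let $r$ be a maximum point of $g$ on $[\rho,R]$. Since $m$ is increasing, $(\frac Rr)^\kappa\geq\frac{g(r)}{g(R)}\geq L_0^\kappa$. So $R\geq L_0r$, and \eqref{peak} applies at $r$.

Take first $\rho=L_0$. Since $n\kappa>1>(n-1)\kappa$, estimates \eqref{peak} and \eqref{drift} give $c_0g(r)^n\leq C+Cg(r)^{n-1}$, with $C$ independent of $R$. Hence $g$ is bounded. By \eqref{drift}, $F(r)$ then has a limit $F_\infty$ as $r\to+\infty$. For arbitrary $\rho$ we now get from \eqref{peak} that $g(\rho)\leq g(r)\leq Cr^{\frac1n-\kappa}\leq C\rho^{\frac1n-\kappa}$, that is,
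\begin{equation}\label{upper}
m(\rho)\leq C\rho^{\frac1n}\qquad\hbox{for }\rho\geq L_0 .
\end{equation}
In particular $g\to0$, so there are $r_j\to+\infty$ with $g\leq g(r_j)$ on $[r_j,+\infty)$. If $F_\infty$ were zero, \eqref{peak} and \eqref{drift} would give
$$c_0\frac{m(r_j)^n}{r_j}\leq|F(r_j)|\leq C\frac{m(r_j)^{n-1}}{r_j},$$
which is impossible as $m(r_j)\to+\infty$. Therefore
\begin{equation}\label{nonzero}
F_\infty\neq0 .
\end{equation}

By \eqref{upper}, Proposition \ref{compact}(b) applies to every sequence $r_j\to+\infty$, with $\lambda_j=r_j^{\frac1n}$. Each limit lies in $\St$, is bounded above by $C|x|^{\frac1n}$, and has force $F_\infty$. By Theorem \ref{rigid} it equals $c\,\Phi_\e$, where $c>0$ and $\e$ are determined by $c^n\gamma_n\e=F_\infty$. So $R^{-\frac1n}w(R\cdot)\to c\,\Phi_\e$ as $R\to+\infty$. The convergence of the measures in (F2) gives, for $0<\epsilon<1$,
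$$R^{-\frac{n-1}n}\big(N(R)-N(\epsilon R)\big)\to c^{n-1}\big(1-\epsilon^{\frac{n-1}n}\big).$$
By \eqref{mass} and \eqref{upper}, $N(\epsilon R)\leq C(\epsilon R)^{\frac{n-1}n}$ for large $R$. Letting $\epsilon\to0$, we obtain (ii) with $\Theta=c^{n-1}$. \hfill$\Box$

\medskip\noindent\emph{Proof (of Theorem \ref{thm2}).} The function $w=-u$ solves \eqref{w} with $K=1$ in all of $\R^n$. By \eqref{poho} we have $F\equiv0$, so \eqref{nonzero} rules out alternative (ii). Either assumption on $u$ rules out (iii). Hence $\int_{\R^n}e^u<+\infty$. By \cite{Esp1}, every entire solution of finite mass has the form \eqref{bubble}. \hfill$\Box$

\section{Axially symmetric solutions for \eqref{E}}
\noindent Let $U\leq0$ be the solution of
$$U(z)=-\int_0^z\Big(y^{2-n}\int_0^y\tau^{n-2}e^{U(\tau)}d\tau\Big)^{\frac1{n-1}}dy,\qquad z\geq0 .$$
It exists globally by Picard iteration among nonpositive functions: the outer integrand is at most $y^{\frac1{n-1}}$, and its logarithm is Lipschitz in $U$ for the uniform norm on $[0,y]$. We have
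\begin{equation}\label{U}
-(z^{n-2}|U'|^{n-2}U')'=z^{n-2}e^U,\qquad U'(0)=0 .
\end{equation}
Since $U'\leq-cz^{-\frac{n-2}{n-1}}$ for $z\geq1$, the integral $\int_0^\infty z^{n-2}e^U$ is finite. It follows that
\begin{equation}\label{Uinf}
z^{-\frac1{n-1}}U(z)\to-c_*<0\qquad\hbox{as }z\to+\infty .
\end{equation}
Note that $U(|x'|)$ is a cylindrical entire solution of $-\Delta_nu=e^u$, whose mass in $B_R$ grows linearly. To reach the exponent $\frac{n-1}n$, we replace $|x'|$ by a function adapted to a ray.

\medskip\noindent\emph{Proof (of Theorem \ref{thm3}).} Let $z=\Phi_\e^{n-1}$, which is locally Lipschitz in $\R^n\setminus\{0\}$, and let $w=-U(z)$. Off the ray, $\Delta_n\Phi_\e=0$ means that $\dv(z^{2-n}\A(\nabla z))=0$. So \eqref{U} gives
$$\Delta_nw=-(z^{n-2}|U'|^{n-2}U')'\,z^{2-n}|\nabla z|^n=|\nabla z|^ne^{-w}.$$
Since $U'(0)=0$, the function $w$ is $C^1$ in $\R^n\setminus\{0\}$ and its gradient vanishes on the ray. Hence the equation holds weakly in $\R^n\setminus\{0\}$. By \eqref{gradPhi},
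$$|\nabla z|^n=\frac{V}{|x|},\qquad V=\Big(\frac{n-1}n\,\frac{\phi^{n-1}}{\sin\sigma}\Big)^n .$$
As a function of $\theta$, $V$ is smooth, positive and even about $0$ and $\pi$. So it is a smooth positive function on $S_1$. The function $u(x)=-w(\frac x{|x|^2})$ then solves \eqref{E} with $W=|x|^{1-2n}V(\frac x{|x|})$. By \eqref{Uinf}, $r^{\frac1n}u(rx)\to-c_*\Phi_\e(\frac x{|x|^2})$ locally uniformly in $\R^n\setminus\{0\}$. This is incompatible with (i) and (iii), so $u$ is of type (ii).

When $n=2$ we have $\sigma=\frac\theta2$ and $\phi$ is a multiple of $\sin\frac\theta2$, so $V$ is constant. For any $\alpha\in\R$, the function $u-(2\alpha+3)\log|x|+\log V$ solves \eqref{E} with $W=|x|^{2\alpha}$ and has the same mass function $M$. \hfill$\Box$

\end{document}
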